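\documentclass[pra,reprint]{revtex4-1}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Prob}{\operatorname{Prob}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Exact Conditions for Motional Broadening Under Correlated Frequency Fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when fast frequency fluctuations broaden the spectrum of an ensemble of two-level systems. The frequency distribution is arbitrary, and the fluctuations may be driven by any Markov process with detailed balance and a spectral gap. We prove that the line always becomes Lorentzian, with a sharp error bound valid at all times. For bounded collision rates we give necessary and sufficient conditions for narrowing and for broadening, which do not depend on the collision kernel. A diverging first moment does not guarantee broadening: it is exactly the condition for \emph{some} dynamics to broaden the line. We also characterize the distributions which \emph{every} dynamics broadens, and those which some dynamics narrows. For a one-sided power-law tail of exponent $\alpha$, broadening is unavoidable if and only if $\alpha\le 2/3$.
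\end{abstract}
\maketitle

\section{Introduction}

The coherence of an ensemble of two-level systems (TLS) limits the performance of clocks and of quantum memories. It is lost because the transition frequency differs from one member of the ensemble to another. When the individual frequencies also fluctuate rapidly, the loss is usually slowed down. This motional narrowing is familiar from magnetic resonance \cite{BPP}, gases \cite{Dicke} and trapped atoms \cite{Sagi2010}, and its stochastic theory goes back to Anderson and Kubo \cite{AK}.

Sagi, Pugatch, Almog, Davidson and Aizenman \cite{Sagi2011}, following an earlier example \cite{Burshtein}, showed that heavy tails in the frequency distribution can reverse the effect. They treated collisions which reset the frequency independently of its past, and distributions attracted to an $\alpha$-stable law. They found narrowing for $\alpha>1$ and broadening for $\alpha<1$, with a Lorentzian line whose width scales with the collision rate $\Gamma$ as $\Gamma^{1-\alpha}$. They identified the divergence of the first moment as the condition for broadening. A related effect occurs in molecular aggregates \cite{Eisfeld}.

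Two other lines of work bear on the problem. Independent resets at equal intervals are mathematically equivalent to repeated quantum measurements. For these, Atmanspacher, Ehm and Gneiting \cite{AEG} characterized the Zeno effect through the weak law of large numbers, and the anti-Zeno effect under a regularity assumption on the distribution; see also \cite{Exner}. Correlated fluctuations have been studied in probability and in kinetic theory. Stable limit theorems hold for Markov chains with regularly varying tails, under a spectral gap together with an integrability condition on the kernel \cite{JKO,EJV}. Fractional diffusion limits hold for power-law equilibria \cite{MMM}, and Bouin and Mouhot \cite{BM} obtained them, with rates, for a broad class of collision operators satisfying scaling hypotheses. Estimates uniform in time were recently proved for three explicit families of operators \cite{CMT}. The heavy-tail results in these works rely on independent resets or on a regular tail.

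Here we remove both assumptions. For an arbitrary distribution and any reversible Markov dynamics with a spectral gap, we prove that the line becomes Lorentzian and we determine its width up to constant factors. We then decide exactly what the frequency distribution alone implies about narrowing and broadening.

Section \ref{sec:model} defines the model. In section \ref{sec:reduction} we reduce it exactly to Poisson resetting and obtain the lineshape. Section \ref{sec:bounded} treats bounded collision rates, and section \ref{sec:example} shows by example that the first-moment rule can fail even there. Section \ref{sec:general} extends the criterion to unbounded rates, and section \ref{sec:main} contains the classification of frequency distributions, which is our main result. Consequences and limitations are discussed in section \ref{sec:discussion}, and we conclude in section \ref{sec:conclusions}.

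\section{The model}\label{sec:model}

The detuning of a TLS is a real function $\delta(X)$ of a state $X$, such as its position or velocity. The state follows a stationary Markov process $X_t$, with equilibrium law $\pi$ and transition semigroup $e^{-tK}$ on $L^2(\pi)$. The equilibrium distribution of $\delta$ is denoted by $P_0$. We write $\av{\cdot}$ for averages, $(\cdot,\cdot)$ for the inner product, and $Qv=v-\av{v}$. Frequencies are measured in a fixed unit.

By a \emph{dynamics} for $P_0$ we mean any such process with three properties:
\begin{enumerate}
\item Detailed balance: $K$ is self-adjoint.
\item A spectral gap, normalized so that $K\ge Q$.
\item A well-defined phase: $\int_0^t|\delta(X_s)|\,ds<\infty$ almost surely, for all $t$.
\end{enumerate}
The operator $K$ may be unbounded, as it is for diffusion. The choice $K=Q$ is \emph{Poisson resetting}, in which the state is redrawn from $\pi$ at unit rate.

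When the process runs at rate $\Gamma$, a Ramsey experiment measures the coherence
\begin{equation}
R(T)=|C(T)|,\qquad C(T)=\av{e^{i\int_0^T\delta(X_{\Gamma t})dt}} .
\end{equation}
We say that the dynamics \emph{narrows} the line if $R(T)\to1$ for every $T>0$ as $\Gamma\to\infty$, and \emph{broadens} it if $R(T)\to0$ for every $T>0$.

Two quantities will appear throughout. The first is the phase gained in one relaxation time at unit rate,
\begin{equation}
\Phi=\int_0^\tau\delta(X_t)\,dt ,
\end{equation}
where $\tau$ is an independent exponential time of mean one. The second is defined for any real random variable $Y$:
\begin{align}
V_Y(\Gamma)&=\Gamma\av{\min(1,Y^2/\Gamma^2)}\nonumber\\
&=\frac2\Gamma\int_0^\Gamma x\Prob(|Y|>x)\,dx .
\end{align}
Since $V_Y(\Gamma)\ge\Gamma\Prob(|Y|>\Gamma)$, we have
\begin{equation}\label{eq:wlln}
V_Y(\Gamma)\to0\iff x\Prob(|Y|>x)\to0 .
\end{equation}
This holds in particular if $\av{|Y|}<\infty$. Also $V_Y\le\av{Y^2}/\Gamma$, and $\sqrt{V_Y}$ is subadditive in $Y$ by Minkowski's inequality.

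For nonnegative functions of $\Gamma$ we write $a\sim b$ if $a/b\to1$. We write $a\approx b$ if there is a constant $A$ such that $a\le A(b+1/\Gamma)$ and $b\le A(a+1/\Gamma)$ for all large $\Gamma$.

\section{Reduction to the solvable case of Poisson resetting}\label{sec:reduction}

Fix $\Gamma$, and set $k=1/\Gamma$ and $c(t)=C(t/\Gamma)$. A tilde denotes the Laplace transform. We use the memory function of the projection formalism \cite{Mori}. The gap keeps its real part nonnegative in a half-plane which does not depend on the size of $\delta$.

\begin{lemma}\label{lem:memory}
There is a function $\Sigma$, analytic and with $\Re\Sigma\ge0$ in $\Re z>-1$, such that
\begin{equation}\label{eq:memory}
\tilde c(z)=\frac1{z+\Sigma(z)},\qquad\Re z>0 .
\end{equation}
For real $x>-1$ and $|z-x|<1+x$ it satisfies
\begin{equation}\label{eq:pick}
|\Sigma(z)-\Sigma(x)|\le\frac{|z-x|}{1+x-|z-x|}\,\Re\Sigma(x) .
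\end{equation}
\end{lemma}

\begin{proof}
Let $\delta$ first be bounded. The Feynman--Kac formula gives $\tilde c(z)=(1,(z+K-ik\delta)^{-1}1)$. Eliminating the range of $Q$ yields \eqref{eq:memory} with
\begin{equation}\label{eq:schur}
\Sigma(z)=-ik\av{\delta}+\big(d,(z+K-iD)^{-1}d\big),
\end{equation}
where $d$ is the function $k(\delta-\av\delta)$ and $D$ is the operator $kQ\delta Q$. The inverse is taken on the range of $Q$, where $K\ge1$, so it is analytic in $\Re z>-1$. With $u=(z+K-iD)^{-1}d$ we get $\Re\Sigma(z)\ge(1+\Re z)\|u\|^2\ge0$.

The Schwarz--Pick lemma for half-planes now gives
\[
|\Sigma(z)-\Sigma(x)|\le\frac{|z-x|}{|z+x+2|}\,\big|\Sigma(z)+\overline{\Sigma(x)}\big| .
\]
The last factor is at most $|\Sigma(z)-\Sigma(x)|+2\Re\Sigma(x)$, and $|z+x+2|\ge2(1+x)-|z-x|$. This proves \eqref{eq:pick}.

For general $\delta$, clip it at $\pm n$ and call the resulting functions $c_n$ and $\Sigma_n$. By property 3 and dominated convergence, $\tilde c_n\to\tilde c$ in $\Re z>0$. Since $c$ is continuous and $c(0)=1$, we have $x\tilde c(x)\to1$ as $x\to+\infty$. Hence $\Sigma_n(x)$ converges for all large $x$. The discs in \eqref{eq:pick} exhaust the half-plane, so the $\Sigma_n$ are locally bounded. By Vitali's theorem they converge throughout $\Re z>-1$, and the limit has the stated properties.
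\end{proof}

The function $G(s)=1/[s+\Sigma(s-1)]$ is analytic with positive real part in $\Re s>0$, and $sG(s)\to1$ as $s\to+\infty$. By the Herglotz--Nevanlinna theorem \cite{Akhiezer}, these properties imply that
\begin{equation}\label{eq:G}
G(s)=\int\frac{\nu(dy)}{s-iy}
\end{equation}
for a probability measure $\nu$. Equation \eqref{eq:memory} becomes
\begin{equation}\label{eq:poisson}
\tilde c(z)=\frac{G(z+1)}{1-G(z+1)} .
\end{equation}
This is the known solution for Poisson resetting with detuning distribution $\nu$ \cite{BF,Sagi2011}. Thus, at each $\Gamma$, \emph{every dynamics has exactly the coherence of a Poisson resetting model}:
\begin{equation}\label{eq:H}
c(t)=\av{e^{-tH}1}_\nu,\qquad H=Q-iy\ \text{ on }L^2(\nu).
\end{equation}

We now isolate the slowest mode, as in the spectral method for limit theorems \cite{Nagaev,BM}. After the reduction this mode is explicit. The relevant parameter is the inverse of the integrated coherence,
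\begin{equation}
\Lambda=\Gamma\,\Sigma(0)=\lim_{s\downarrow0}1/\tilde C(s) .
\end{equation}

\begin{theorem}\label{thm:lorentz}
For every dynamics, $\Lambda/\Gamma\to0$ as $\Gamma\to\infty$. Whenever $|\Lambda|<\Gamma/4$, there are a width $\gamma\in[0,\Gamma/2)$, a real shift $\Omega$ and an amplitude $Z$ such that, for all $T\ge0$,
\begin{align}
\big|C(T)-Ze^{(i\Omega-\gamma)T}\big|&\le\frac{\gamma}{\Gamma-2\gamma}\,e^{-(\Gamma-\gamma)T},\label{eq:L1}\\
|Z-1|&\le\frac{\gamma}{\Gamma-2\gamma},\label{eq:L2}\\
|\gamma-\Re\Lambda|&\le\frac{4|\Lambda|}{\Gamma}\,\Re\Lambda .\label{eq:L3}
\end{align}
\end{theorem}

\begin{proof}
As $\Gamma\to\infty$, $\tilde c(1)=\av{e^{ik\Phi}}\to1$, so $\Sigma(1)\to0$. By \eqref{eq:pick} with $x=1$, also $\Sigma(0)\to0$.

Assume $|\Sigma(0)|<1/4$. For $|z|\le1/2$, \eqref{eq:pick} gives $|\Sigma(z)-\Sigma(0)|\le2|z|\Re\Sigma(0)$, and so $|\Sigma(z)|\le2|\Sigma(0)|<1/2$. By Rouch\'e's theorem there is a $\lambda$ with $\lambda=\Sigma(-\lambda)$ and $|\lambda|\le2|\Sigma(0)|$. Put $\epsilon=\Re\lambda\in[0,1/2)$ and $\gamma-i\Omega=\Gamma\lambda$. The same estimate at $z=-\lambda$ gives \eqref{eq:L3}.

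For the rest of the proof we work in $L^2(\nu)$. Let $f(y)=(1-\lambda-iy)^{-1}$. Then $\av f=G(1-\lambda)=1$, and therefore $Hf=\lambda f$ and $H^*\bar f=\bar\lambda\bar f$. Since $\Re f=(1-\epsilon)|f|^2$, we have $\|f\|^2=1/(1-\epsilon)$.

The subspace $N=\{v:\av{fv}=0\}$ is invariant under $e^{-tH}$. For $v\in N$,
\begin{equation}\label{eq:overlap}
|\av v|=\big|\av{[1-(1-\epsilon)f]\,v}\big|\le\sqrt\epsilon\,\|v\| ,
\end{equation}
because $\|1-(1-\epsilon)f\|^2=\epsilon$. Hence $\Re(v,Hv)=\|Qv\|^2\ge(1-\epsilon)\|v\|^2$ for $v\in N$ in the domain of $H$. The restriction of $e^{-tH}$ to $N$ therefore has norm at most $e^{-(1-\epsilon)t}$.

Write $f=1+h$, so that $\av h=0$ and $\|h\|^2=\epsilon/(1-\epsilon)<1$. Define
\[
Z=\frac1{\av{f^2}}=\frac1{1+\av{h^2}},\quad g=1-Zf=Z\big(\av{h^2}-h\big).
\]
Then $g\in N$ and $|Z|\le(1-\epsilon)/(1-2\epsilon)$. It follows that $|Z-1|\le\epsilon/(1-2\epsilon)$, which is \eqref{eq:L2}, and that
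\[
\|g\|^2\le|Z|^2\big(\|h\|^4+\|h\|^2\big)\le\frac{\epsilon}{(1-2\epsilon)^2} .
\]
By \eqref{eq:H}, $c(t)=Ze^{-\lambda t}+\av{e^{-tH}g}$. Applying \eqref{eq:overlap} to the last term gives \eqref{eq:L1}.
\end{proof}

The bounds \eqref{eq:L1} and \eqref{eq:L2} and the threshold $\Gamma/4$ are sharp. For Poisson resetting between two equally likely values $\pm b$, with $b<\Gamma/2$, one has $\Lambda=b^2/\Gamma=\gamma(1-\gamma/\Gamma)$ and
\[
C(T)=\frac{(\Gamma-\gamma)e^{-\gamma T}-\gamma e^{-(\Gamma-\gamma)T}}{\Gamma-2\gamma} .
\]
Both bounds are then equalities, and the two modes merge at $\Lambda=\Gamma/4$.

Theorem \ref{thm:lorentz} implies $\gamma=[1+o(1)]\Re\Lambda$ and
\begin{equation}\label{eq:uniform}
\sup_{T\ge0}\big|e^{\gamma T}R(T)-1\big|\le\frac{2\gamma}{\Gamma-2\gamma}\longrightarrow0 .
\end{equation}
Likewise, $\tilde C(i\omega)$ differs from $Z/[\gamma+i(\omega-\Omega)]$ by $O(\gamma/\Gamma^2)$, uniformly in $\omega$. The line is therefore asymptotically Lorentzian for every $P_0$, whether or not the phase has a limit law. By \eqref{eq:uniform}, narrowing is equivalent to $\gamma\to0$ and broadening to $\gamma\to\infty$.

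\section{Motional broadening for bounded collision rates}\label{sec:bounded}

To estimate $\gamma$ we need two elementary facts. First, for self-adjoint $A\ge1$ and bounded self-adjoint $B$, the Hermitian part of $(A-iB)^{-1}$ is
\begin{equation}\label{eq:real}
\Re\,(A-iB)^{-1}=(A+BA^{-1}B)^{-1} .
\end{equation}
This follows on factoring out $A^{-1/2}$ on both sides. The second fact concerns characteristic functions.

\begin{lemma}\label{lem:chi}
Let $\chi=\av{e^{ikY}}$ and $\eta=1-\Re\chi$, and let $k\to0$. If $\av{Y^2}=\infty$, then $\Re\chi^{-1}-1\sim\eta$. Otherwise both quantities are $O(k^2)$.
\end{lemma}

\begin{proof}
We have
\[
\Re\chi^{-1}-1=\frac{\eta-\eta^2-(\Im\chi)^2}{|\chi|^2}
\]
and $(\Im\chi)^2\le\av{\sin^2kY}\le2\eta\le k^2\av{Y^2}$. This settles the case of finite variance. If $\av{Y^2}=\infty$, then $\eta/k^2\to\infty$ by Fatou's lemma. For any $B>0$, the Cauchy--Schwarz inequality gives $|\Im\chi|\le kB+[2\eta\Prob(|Y|>B)]^{1/2}$. Hence $(\Im\chi)^2=o(\eta)$.
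\end{proof}

If the state changes through collisions of bounded rate, then $K$ is bounded, although each collision may preserve much of the previous frequency. Let $\Lambda_0$ be the value of $\Lambda$ for Poisson resetting with the same $P_0$, and let
\begin{equation}
w(\Gamma)=\av{\frac{\Gamma\delta^2}{\Gamma^2+\delta^2}},\qquad\tfrac12V_\delta\le w\le V_\delta .
\end{equation}

\begin{theorem}\label{thm:bounded}
Suppose $Q\le K\le MQ$. Then, at every $\Gamma$,
\begin{equation}\label{eq:compare}
M^{-1}\Re\Lambda_0\le\Re\Lambda\le M\Re\Lambda_0 .
\end{equation}
If $\av{\delta^2}=\infty$, then $\Re\Lambda_0\sim w$. In all cases $\gamma\approx V_\delta$, and
\begin{align}
\text{narrowing}&\iff x\Prob(|\delta|>x)\to0,\label{eq:narrow}\\
\text{broadening}&\iff w(\Gamma)\to\infty,\label{eq:broad}\\
\av{|\delta|}=\infty&\iff\int^\infty\gamma\,\frac{d\Gamma}{\Gamma}=\infty .\label{eq:sum}
\end{align}
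\end{theorem}

\begin{proof}
For bounded $\delta$, \eqref{eq:schur} and \eqref{eq:real} give $\Re\Sigma(0)=(d,(K+DK^{-1}D)^{-1}d)$. On the range of $Q$,
\[
M^{-1}(1+D^2)\le K+DK^{-1}D\le M(1+D^2),
\]
and Poisson resetting corresponds to $K=1$ there. Inversion reverses the operator order, which proves \eqref{eq:compare}. The inequality extends to all $\delta$ because $\Sigma_n(0)\to\Sigma(0)$ under clipping.

For Poisson resetting, $\nu$ is the law of $k\delta$. Thus $\Lambda_0/\Gamma=1/G(1)-1$, where $G(1)=\av{(1-ik\delta)^{-1}}=\av{e^{ik\tau\delta}}$. Apply Lemma \ref{lem:chi} to $Y=\tau\delta$, for which $\eta=w/\Gamma$. It gives $\Re\Lambda_0\sim w$ if the variance is infinite, and shows that both are $O(1/\Gamma)$ otherwise. Hence $\gamma\approx w\approx V_\delta$, and \eqref{eq:narrow} and \eqref{eq:broad} follow. Finally, $\int_0^\infty w\,d\Gamma/\Gamma=\frac\pi2\av{|\delta|}$ gives \eqref{eq:sum}.
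\end{proof}

\section{An illustrative example}\label{sec:example}

Consider Poisson resetting with a tail $\Prob(|\delta|>x)$ which is regularly varying of index $-\alpha$, where $0<\alpha<2$. Integration by parts gives
\[
w=\Gamma\int_0^\infty\Prob(|\delta|>\Gamma y)\,\frac{2y\,dy}{(1+y^2)^2} .
\]
Potter's bounds \cite{BGT} and dominated convergence then yield
\begin{equation}
\gamma\sim\frac{\pi\alpha/2}{\sin(\pi\alpha/2)}\;\Gamma\Prob(|\delta|>\Gamma) .
\end{equation}
For a pure power law this recovers the $\Gamma^{1-\alpha}$ scaling of \cite{Sagi2011,MMM}.

Now take $\Prob(|\delta|>x)\sim1/(x\ln x)$. The first moment diverges, yet $\gamma\sim\pi/(2\ln\Gamma)$ and the line narrows, as it also does for periodic resets \cite{AEG}. This distribution has $\alpha=1$, so it does not contradict the derivation in \cite{Sagi2011}. It does show that the first-moment rule is not a general criterion. By \eqref{eq:sum}, the first moment controls only an integral of the width over $\ln\Gamma$.

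\section{Generalization}\label{sec:general}

When $K$ is unbounded, the TLS may leave a region of large detuning before it gains much phase. The distribution of $\delta$ must then be replaced by that of $\Phi$.

\begin{theorem}\label{thm:general}
For every dynamics, $\gamma\approx V_\Phi$. In particular, the line narrows if and only if $x\Prob(|\Phi|>x)\to0$, and broadens if and only if $V_\Phi\to\infty$.
\end{theorem}

\begin{proof}
The function $\Re\Sigma$ is nonnegative and harmonic in $\Re z>-1$. Harnack's inequality gives
\[
\tfrac12\Re\Sigma(1)\le\Re\Sigma(0)\le2\Re\Sigma(1) .
\]
Since $\Sigma(1)=\av{e^{ik\Phi}}^{-1}-1$, Lemma \ref{lem:chi} shows that $\gamma\approx\Gamma\eta(1/\Gamma)$, where $\eta(k)=\av{1-\cos k\Phi}$. Clearly $\Gamma\eta\le2V_\Phi$.

For the lower bound, let $\delta$ first be bounded. By \eqref{eq:real},
\[
1-\eta(k)=\big(1,[1+K+k^2\delta(1+K)^{-1}\delta]^{-1}1\big),
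\]
so $\eta$ is nondecreasing in $k>0$. This property survives the removal of clipping. Therefore
\[
\eta(k)\ge\frac1k\int_0^k\eta(k')\,dk'=\av{1-\frac{\sin k\Phi}{k\Phi}} .
\]
As $1-x^{-1}\sin x\ge\frac17\min(1,x^2)$, we get $\Gamma\eta\ge V_\Phi/7$.
\end{proof}

We next construct a family of dynamics which realizes the extreme cases. Let $q$ be the quantile function of $P_0$. It is nondecreasing on $(0,1)$, and $\delta=q(X)$ has law $P_0$ when $X$ is uniform. Partition $(0,1)$ into countably many \emph{blocks} $A_n$ of positive length $|A_n|$, on each of which $q$ is bounded. Let $\bar\delta$ equal, on each block, the mean of $q$ over that block.

\begin{lemma}\label{lem:block}
For any such partition there is a dynamics for $P_0$ with $\gamma\approx V_{\bar\delta}$.
\end{lemma}

\begin{proof}
Redraw $X$ uniformly from $(0,1)$ at rate one. In addition, while $X\in A_n$, redraw it uniformly from $A_n$ at rate $r_n=\sup_{A_n}q^2$. Then $K=Q+\bigoplus_nr_nQ_n$, where $Q_n$ projects on the functions of mean zero supported in $A_n$. This operator is self-adjoint and $K\ge Q$. A path visits finitely many blocks in finite time, so the phase is well defined.

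Split $\Phi=\bar\Phi+\Phi'$ according to $\delta=\bar\delta+\delta'$. The functions $\delta'1_{A_n}$ are orthogonal and satisfy $K\delta'1_{A_n}=(1+r_n)\delta'1_{A_n}$. For bounded real $v$, the second moment of $\int_0^\tau v(X_t)dt$ is $2(v,(1+K)^{-1}v)$. Applying this to finite sums of the $\delta'1_{A_n}$ and using Fatou's lemma, we find
\[
\av{\Phi'^2}\le2\sum_n\frac{\|\delta'1_{A_n}\|^2}{2+r_n}\le2\sum_n|A_n|=2 .
\]
Thus $|\sqrt{V_\Phi}-\sqrt{V_{\bar\Phi}}|\le\sqrt{2/\Gamma}$, and $\gamma\approx V_{\bar\Phi}$ by Theorem \ref{thm:general}. Moves within a block do not change $\bar\delta$, so $\bar\delta(X_t)$ undergoes Poisson resetting. Theorems \ref{thm:bounded} and \ref{thm:general}, applied to that process, give $V_{\bar\Phi}\approx V_{\bar\delta}$.
\end{proof}

\section{What the frequency distribution alone determines}\label{sec:main}

Let $\delta_\pm=\max(\pm\delta,0)$. The deciding quantity is the first moment with the top fraction $p$ of the ensemble left out,
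\begin{equation}
L(p)=\int_0^{1-p}q(u)\,du .
\end{equation}
It equals $-\infty$ if $\av{\delta_-}=\infty$.

\begin{theorem}\label{thm:main}
Let $P_0$ be any probability distribution on the real line.

(a) If $\av{|\delta|}<\infty$, every dynamics narrows the line. If $\av{|\delta|}=\infty$, some dynamics broadens it.

(b) Every dynamics broadens the line if and only if
\begin{equation}\label{eq:universal}
\liminf_{p\to0}\sqrt p\,L(p)>0
\end{equation}
holds for $\delta$ or for $-\delta$.

(c) Some dynamics narrows the line if and only if $\av{\delta_+}=\av{\delta_-}=\infty$ or
\begin{equation}\label{eq:log}
\av{\min(|\delta|,x)}=o(\ln x),\qquad x\to\infty .
\end{equation}
\end{theorem}

\begin{proof}
Reversing the sign of $\delta$ does not change $R$, and we do so when convenient.

\emph{Part (a).} If $\av{|\delta|}<\infty$, then $\av{|\Phi|}\le\av{|\delta|}$, and Theorem \ref{thm:general} gives narrowing. Otherwise assume $\av{\delta_+}=\infty$. Use the block $(1/4,1/2)$ and the blocks
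\[
A_n=(2^{-n-1},2^{-n}]\cup[b_n,b_{n+1}),\qquad n\ge2 .
\]
Here $b_2=1/2$, and $b_n\uparrow1$ is chosen inductively so that $\int_{A_n}q\ge4^n$. Then $\bar\delta\ge4^n$ on $A_n$. For $4^{n-1}<\Gamma\le4^n$ this gives $V_{\bar\delta}\ge2^{-n-1}\Gamma\ge\sqrt\Gamma/4$, so the dynamics of Lemma \ref{lem:block} broadens the line.

\emph{Reduction of (b) and (c) to one heavy side.} If $\av{|\delta|}<\infty$, then \eqref{eq:universal} fails for both signs and \eqref{eq:log} holds. Both claims then follow from (a).

If $\av{\delta_+}=\av{\delta_-}=\infty$, then \eqref{eq:universal} again fails for both signs. Let $q$ change sign at $u_0$, and choose $a_n\downarrow0$ and $b_n\uparrow1$ with
\[
\int_{a_n}^{u_0}|q|=\int_{u_0}^{b_n}q=n .
\]
Take as blocks $(a_1,b_1)$ and the differences of successive intervals $(a_n,b_n)$. Then $\bar\delta=0$ and $\gamma=O(1/\Gamma)$, which proves both claims in this case.

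From now on we may assume $\av{\delta_-}<\infty=\av{\delta_+}$. Then $L(p)\to\infty$ as $p\to0$, and \eqref{eq:universal} fails for $-\delta$. For any dynamics, write $\Phi=\Phi_+-\Phi_-$ with $\Phi_\pm=\int_0^\tau\delta_\pm(X_t)dt$. Since $\av{\Phi_\pm}=\av{\delta_\pm}$, we have $\av{|\Phi|}=\infty$. Moreover,
\begin{equation}\label{eq:lower}
|\Phi|+\Phi_-\ge\Phi_+\ge1_{\{\tau>1\}}\int_0^1\delta_+(X_t)\,dt .
\end{equation}

\emph{Sufficiency in (b).} Take any dynamics. Let $E$ be the event $|\Phi|\le\Gamma$, and put $p=1-\Prob(E)$ and $U=\av{\Phi^21_E}$, so that
\begin{equation}\label{eq:VpU}
V_\Phi=\Gamma p+U/\Gamma\ge2\sqrt{pU} .
\end{equation}
Here $p>0$, and as $\Gamma\to\infty$ we have $p\to0$ and $U\to\infty$.

Condition on $\tau>1$, which has probability $1/e$. Each $\delta(X_t)$ still has law $P_0$, and $E$ has conditional probability at least $1-ep$. The integral of $\delta_+$ over an event of such probability is at least $\int_0^{1-ep}\max(q,0)\ge L(ep)$. Hence \eqref{eq:lower} gives
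\[
\av{|\Phi|1_E}\ge e^{-1}L(ep)-\av{\delta_-} .
\]
On the other hand, for any $B>0$,
\[
\av{|\Phi|1_E}\le B+[U\Prob(|\Phi|>B)]^{1/2},
\]
so this average is $o(\sqrt U)$. It follows that
\begin{equation}\label{eq:UL}
\sqrt U/L(ep)\to\infty .
\end{equation}
Under \eqref{eq:universal}, equations \eqref{eq:VpU} and \eqref{eq:UL} give $V_\Phi\to\infty$.

\emph{Necessity in (b).} Suppose \eqref{eq:universal} fails. Choose $p_0$ with $L(p_0)\ge0$ and $q>0$ on $[1-p_0,1)$. Then choose $p_n\le p_{n-1}/2$ with $\sqrt{p_n}\,L(p_n)\le p_{n-1}/n$. Use the blocks $A_n=[1-p_{n-1},1-p_n)$ for $n\ge1$. Their means $m_n$ are positive and nondecreasing, and
\begin{equation}\label{eq:mn}
m_n\le2L(p_n)/p_{n-1} .
\end{equation}
For every $n$, the joint contribution of all these blocks to $V_{\bar\delta}(\Gamma)$ is at most
\begin{equation}\label{eq:dip}
m_n^2/\Gamma+\Gamma p_n .
\end{equation}
Cut $(0,1-p_0)$ into any blocks on which $q$ is bounded. There $\bar\delta$ is integrable, so it contributes $o(1)$ by \eqref{eq:wlln}. At $\Gamma_n=m_n/\sqrt{p_n}\to\infty$, the bound \eqref{eq:dip} equals $2m_n\sqrt{p_n}\le4/n$. Thus $\gamma(\Gamma_n)\to0$, and this dynamics does not broaden the line.

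\emph{Necessity in (c).} If a dynamics narrows the line, then $x\Prob(|\Phi|>x)\to0$. Integrating the tail gives $\av{\min(|\Phi|,x)}=o(\ln x)$. By \eqref{eq:lower} and the concavity of $\min(\cdot,x)$,
\[
\av{\min(|\Phi|,x)}+\av{\delta_-}\ge e^{-1}\av{\min(\delta_+,x)} ,
\]
which implies \eqref{eq:log}.

\emph{Sufficiency in (c).} Suppose that $F(x)=\av{\min(\delta_+,x)}$ is $o(\ln x)$. For small $p$ and $x=q(1-p)$ we have $xp\le F(x)\le\sqrt x$, so $x\le p^{-2}$. Consequently
\[
L(p)\le F(x)\le F(p^{-2})=o\big(\ln(1/p)\big).
\]
The numbers $\epsilon_n=\sup_{j\ge n}L(2^{-j})/j$ are therefore positive, nonincreasing and tend to zero. They satisfy $\epsilon_1+\dots+\epsilon_n\ge n\epsilon_n\ge L(2^{-n})$.

Fix $n_0\ge2$ with $q>0$ on $[1-2^{-n_0},1)$. For $n\ge n_0$ there is a unique $p_n\le2^{-n}$ with $L(p_n)=\epsilon_1+\dots+\epsilon_n$, and $p_n$ decreases with $n$. Use the blocks
\[
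A_n=(2^{-n-1},2^{-n}]\cup[1-p_n,1-p_{n+1}),\qquad n\ge n_0,
\]
and the remaining middle interval. Then $2^{-n-1}\le|A_n|\le2^{1-n}$. Also $\mu_n=\int_{A_n}q\to0$, because $\epsilon_{n+1}\to0$ and $q$ is integrable near zero.

Given $\mu>0$, all but finitely many blocks have $|\mu_n|\le\mu$. The exceptional blocks and the middle interval contribute $O(1/\Gamma)$ to $V_{\bar\delta}$. The others contribute at most
\[
2\sum_n\min\big(2^{-n}\Gamma,\ 2^n\mu^2/\Gamma\big)\le8\mu ,
\]
as one sees by summing two geometric series. Hence $V_{\bar\delta}\to0$, and the dynamics of Lemma \ref{lem:block} narrows the line.
\end{proof}

\section{Discussion}\label{sec:discussion}

\emph{Power-law tails}.---Let $\delta\ge0$, with $\Prob(\delta>x)\sim ax^{-\alpha}$ for some $a>0$. For $\alpha<1$, $L(p)$ is of order $p^{1-1/\alpha}$, and for $\alpha=1$ it is logarithmic. Theorem \ref{thm:main} gives three regimes:
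\begin{enumerate}
\item For $\alpha>1$, every dynamics narrows the line.
\item For $2/3<\alpha\le1$, no dynamics narrows it and some broaden it. For others, the width tends to zero along a sequence of rates.
\item For $\alpha\le2/3$, every dynamics broadens it.
\end{enumerate}
Symmetric distributions behave differently. However heavy their tails, some dynamics narrows them at the ordinary rate $1/\Gamma$. This includes the Student distribution with $r=1/2$ which illustrates broadening in \cite{Sagi2011}.

\emph{The slowest possible broadening}.---For the one-sided tails above with $\alpha<1$, every dynamics obeys
\begin{equation}\label{eq:theta}
\gamma/\Gamma^{\theta}\to\infty,\qquad\theta=\frac{2-3\alpha}{2-\alpha} .
\end{equation}
To see this, put $\beta=(2-2\alpha)/(2-\alpha)$. By \eqref{eq:UL}, $Up^{2/\alpha-2}\to\infty$, and by \eqref{eq:VpU},
\[
V_\Phi\ge(\Gamma p)^\beta(U/\Gamma)^{1-\beta}=\Gamma^\theta\big(Up^{2/\alpha-2}\big)^{1-\beta} .
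\]
Since $\theta>-1$, Theorem \ref{thm:general} gives \eqref{eq:theta}.

The exponent cannot be increased. Take $q(u)=(1-u)^{-1/\alpha}$ and the blocks $[1-p_{n-1},1-p_n)$, with $p_0=1$ and $p_n=e^{-1/p_{n-1}}$. At $\Gamma_n=p_n^{1/2-1/\alpha}$, the bounds \eqref{eq:mn} and \eqref{eq:dip} give $\gamma=O(\Gamma_n^\theta\ln^2\Gamma_n)$.

As an application, consider a TLS distributed uniformly in a three-dimensional ball around a perturber, with a van der Waals shift proportional to the inverse sixth power of the distance. Then $\alpha=1/2$. The width grows faster than $\Gamma^{1/3}$ for any motion which satisfies the assumptions of section \ref{sec:model}.

\emph{The effect of a cutoff}.---Theorem \ref{thm:lorentz} and \eqref{eq:compare} hold at finite $\Gamma$, so they also describe truncated tails. Let $P_0$ be symmetric and $K\le MQ$. Then $\Lambda_0=w/(1-w/\Gamma)$ exactly. Wherever $|\Lambda|\le\Gamma/8$, it follows from \eqref{eq:L3} and \eqref{eq:compare} that $\gamma/V_\delta$ lies between positive constants which depend only on $M$. Clipping $\delta$ at $\pm\delta_c$ leaves $V_\delta$ unchanged for $\Gamma\le\delta_c$, and makes it proportional to $1/\Gamma$ for $\Gamma>\delta_c$. The linewidth thus follows its heavy-tail behavior up to rates of order $\delta_c$.

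\emph{Diffusion in real space}.---As in \cite{Sagi2011}, one may read $\delta$ as a velocity. The characteristic function of the mean velocity $t^{-1}\int_0^t\delta(X_s)ds$ at $\xi>0$ is $C(\xi)$, evaluated at $\Gamma=t/\xi$. Narrowing therefore means that the distance between two independent particles, divided by $t$, tends to zero in probability. Broadening implies that this ratio tends to infinity in probability. Condition \eqref{eq:narrow} is that of the Kolmogorov--Feller weak law of large numbers \cite{Feller}, which Theorem \ref{thm:bounded} extends to correlated collisions. Condition \eqref{eq:universal} forces super-ballistic spreading under every dynamics.

\emph{Scope}.---We have not treated general sequences of collision times, which \cite{Sagi2011} allows for stable laws. Nor have we treated dynamics without a gap, such as the Fokker--Planck models with power-law equilibria in \cite{BM}. Our estimates concern the coherence, whereas \cite{BM,CMT} control the full phase-space density in their models. Finally, the block dynamics are built to show that the conditions are sharp, and we do not propose them as models of a particular experiment.

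\section{Conclusions}\label{sec:conclusions}

Fast reversible Markov fluctuations with a spectral gap always produce a Lorentzian line, whose width is set by the distribution of the phase gained in one relaxation time. When collision rates are bounded, the frequency distribution alone determines whether the line narrows or broadens. In general, broadening is possible exactly when the first moment diverges. It is unavoidable exactly when the stronger condition \eqref{eq:universal} holds, which for a one-sided power law means $\alpha\le2/3$.

\end{document}
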